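\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsrefs,amssymb}
\usepackage[mathscr]{euscript}

\title[Barycentric subdivision and configuration spaces]{Barycentric subdivision and configuration spaces of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\:}{\colon}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}
\begin{abstract}
The $n$-fold deleted product of the $r$-th barycentric subdivision of a
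finite simplicial complex includes into the configuration space of $n$
points by a homotopy equivalence, whenever $2^r \ge n-1$.  This extends
Abrams' theorem from graphs to complexes of all dimensions, with the best
possible bound.
\end{abstract}
\maketitle{}

\section{Introduction}

\noindent
The configuration space $F_n(X)$ of a space $X$ consists of the $n$-tuples
of pairwise distinct points in $X$.  A triangulation of $X$ singles out a
cell complex inside it.

\begin{definition}
Let $L$ be a finite simplicial complex.  The \emph{$n$-fold deleted
product}, or \emph{discretized configuration space}, $D_n(L) \subseteq
F_n(|L|)$ is the union of the cells $|\sigma_1| \times \dots \times
|\sigma_n|$ for which $\sigma_1, \dots, \sigma_n$ are pairwise disjoint
simplices of $L$.
\end{definition}

This inclusion is always a homotopy equivalence for $n=2$ \cite{Sh},
\cite{Hu}.  For graphs and arbitrary $n$, Abrams \cite{Ab} proved that it
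becomes a homotopy equivalence after enough subdivision.  Whether the same
holds for complexes of higher dimension has, as far as we know, remained
open for every $n\ge3$.  We show that it does, and that the number of
barycentric subdivisions required can be bounded independently of the
complex.

\begin{theorem} \label{thm_main}
Let $K$ be a finite simplicial complex, and suppose that $2^r \ge n-1$.
The inclusion
$$
D_n(\Sd^r K) \longrightarrow F_n(|K|) \,,
$$
of the deleted product of the $r$-th barycentric subdivision into the
configuration space, is a homotopy equivalence.
\end{theorem}

The bound cannot be improved.  If $K$ is an edge and $2^r < n-1$, then
$\Sd^r K$ has fewer than $n$ vertices, and the deleted product is empty.

The proof applies equally well when only some collisions are forbidden.
Let $I$ be a set with $n$ elements, and let $\sH$ be a family of subsets
of $I$, each with at least two elements.  Let $F(K; \sH) \subseteq |K|^I$
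consist of the functions $I \to |K|$ that are not constant on any $e \in
\sH$.  For a subdivision $L$ of $K$, let $D(L; \sH) \subseteq F(K; \sH)$
be the union of the cells $\prod_i |\sigma_i|$ of $L^I$ such that
$\bigcap_{i \in e} \sigma_i = \emptyset$ for all $e \in \sH$.
Theorem~\ref{thm_main} is the case of the next result where $\sH$ consists
of all pairs.  Other choices give the no-$k$-equal spaces and the
chromatic configuration spaces.

\begin{theorem} \label{thm_general}
If $2^r \ge n-1$, then $D(\Sd^r K; \sH) \to F(K; \sH)$ is a homotopy
equivalence.
\end{theorem}

We work with the complements of these two spaces.  Let $L = \Sd^r K$, and
let $T$ be the barycentric subdivision of the cell complex $L^I$.  The
complement of $F(K; \sH)$ is the realization of a subcomplex $\Delta$ of
$T$, which we call the \emph{diagonal}.  It lies in the full subcomplex
$\Theta$ of $T$ spanned by the barycenters of the cells outside $D(L;
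\sH)$.  Most of the paper is devoted to the following statement.

\begin{proposition} \label{prop_main}
If $2^r \ge n-1$, then $\Theta$ collapses to $\Delta$.  This can be done
so that the two open simplices removed by each elementary collapse lie in
the same open cell of $K^I$.
\end{proposition}

\begin{example}
Unlike the case of graphs, it is not enough that a subdivision is fine.
Take any iterated barycentric subdivision of a closed surface with Euler
characteristic $\chi$, and obtain $L$ by replacing one triangle $abc$ with
the other seven faces of an octahedron.  Then $\{a,b,c\}$ is the only set
of pairwise adjacent vertices of $L$ that is not a simplex.

For simplices $\sigma$ and $\tau$ with a common vertex $p$, let $E(\sigma,
\tau)$ be the sum of $(-1)^{\dim \rho}$ over the simplices $\rho$ that
meet both.  Their interiors form an open subset of the surface, so
$E(\sigma, \tau)$ is the Euler characteristic of that subset, which is
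homotopy equivalent to the partially ordered set of those $\rho$ that lie
in $\sigma \cup \tau$.  The function $\rho \mapsto \rho \cup \{p\}$
contracts this set, unless $\sigma$ and $\tau$ contain two different edges
of $abc$.  In that case the third edge is an isolated element and the rest
is contractible, so $E(\sigma, \tau) = 2$.  There are six ordered pairs of
such edges, and the signs of the three simplices containing a given edge
add up to~$1$.  Inclusion--exclusion over the three pairs of factors gives
$$
\chi(D_3(L)) = \chi^3 - 3\chi^2 + 3\chi - (\chi + 6)
	= \chi(F_3(|L|)) - 6 \,.
$$
Thus there are arbitrarily fine triangulations for which $D_3(L) \not\simeq
F_3(|L|)$, and the conclusion of Theorem~\ref{thm_main} can be destroyed
by further subdivision.
\end{example}

\begin{remark}
The sharp form of Abrams' theorem for graphs is due to Kim, Ko and Park
\cite{KKP} and to Prue and Scrimshaw \cite{PS}.  In higher dimensions,
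Abrams, Gay and Hower \cite{AGH} determined the homotopy type of the
deleted product of an unsubdivided simplex, which in general differs from
that of the configuration space.  An, Drummond-Cole and Knudsen \cite{ADK}
recovered the weak homotopy type of $F_n$ from the discretized spaces by
passing to a colimit over ever finer subdivisions, and
Theorem~\ref{thm_main} shows that the barycentric sequence stabilizes at
a finite stage.  Square grids in the plane are treated in \cite{ABKMS}.
A finite model for $F_n(|K|)$ of a different kind, not a deleted product,
was given by Wiltshire-Gordon \cite{WG}.
\end{remark}

\begin{remark}
Our method has points in common with the work of Fjellbo and Rognes \cite{FR} on the
map $\Sd(X \times Y) \to \Sd X \times \Sd Y$.  They study a product of
subdivisions one cell at a time, identify what lies over a cell in terms
of partially ordered sets of paths, and cut the paths at a pivot, so that
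each piece becomes a product with contractible factors.  The complex $T$
is such a product of subdivisions, namely $(\Sd L)^I$.  We use their paths
and pivots in Lemma~\ref{lem_product}.  In Lemma~\ref{lem_cut} we make the
same kind of cut in a configuration, at the first unoccupied layer around
a vertex of $K$.  For graphs, searching for the first vacancy along an
edge is familiar from \cite{FS} and \cite{PS}.  We also rely on ideas from
the theory of strong collapses of Barmak and Minian \cite{BM}.
\end{remark}

Section~\ref{sec_application} contains an application to Tverberg-type
problems.  Section~\ref{sec_outline} derives the theorems from
Proposition~\ref{prop_main} and describes the plan for its proof, which is
carried out in Sections~\ref{sec_paths}, \ref{sec_layers}
and~\ref{sec_collapsing}.

\section{An application to Tverberg points} \label{sec_application}

\noindent
We first record that Theorem~\ref{thm_general} holds equivariantly.

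\begin{corollary} \label{cor_equivariant}
Let $2^r \ge n-1$, and let $G$ be a group of permutations of $I$ that
preserves $\sH$.  Then $D(\Sd^r K; \sH) \to F(K; \sH)$ is a $G$-homotopy
equivalence.  In particular, Theorem~\ref{thm_main} also holds for
unordered configurations.
\end{corollary}

\begin{proof}
The source is a $G$-CW complex after barycentric subdivision, and the
target deformation retracts equivariantly to the nerve of the partially
ordered set of simplices of $T$ outside $\Delta$.  It therefore suffices
to check the fixed points of each subgroup $G'$.  Let $\sH'$ consist of
the images in $I/G'$ of the members of $\sH$.  If one of these images is a
singleton, both fixed sets are empty.  Otherwise they are $D(\Sd^r K;
\sH')$ and $F(K; \sH')$, and Theorem~\ref{thm_general} applies.
\end{proof}

An \emph{$n$-Tverberg point} of a continuous map $|L| \to \bR^d$ is a point
common to the images of $n$ pairwise disjoint simplices of $L$.  Let
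$S^{d(n-1)-1}$ be the unit sphere in the orthogonal complement of the
diagonal $\bR^d \subset (\bR^d)^n$, with its action of the symmetric group
$\Sigma_n$.  Mabillard and Wagner \cite{MW} proved the following: if
$n\ge2$, $k\ge3$, $\dim L = (n-1)k$ and $d = nk$, then a map $|L| \to
\bR^d$ without $n$-Tverberg points exists if and only if there is a
$\Sigma_n$-map $D_n(L) \to S^{d(n-1)-1}$.  For $n\ge3$ the homotopy type
of $D_n(L)$ depends on the triangulation.  We can now decide the question
for all triangulations at once, by examining a single explicit one.

\begin{proposition}
Let $n\ge2$, $k\ge3$, $d = nk$ and $2^r \ge n-1$, and let $K$ be a finite
simplicial complex of dimension $(n-1)k$.  The following are equivalent:
\begin{enumerate}
\item
The complex $\Sd^r K$ admits a map to $\bR^d$ without $n$-Tverberg points.
\item
There is a $\Sigma_n$-map $F_n(|K|) \to S^{d(n-1)-1}$.
\item
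Every triangulation of the space $|K|$ admits a map to $\bR^d$ without
$n$-Tverberg points.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition~(1) gives a $\Sigma_n$-map from $D_n(\Sd^r K)$ to the sphere,
and~(2) follows by Corollary~\ref{cor_equivariant}.  A map as in~(2)
restricts to $D_n(L)$ for every triangulation $L$, which gives~(3) by
\cite{MW}.  Finally, (1) is a special case of~(3).
\end{proof}

\section{Outline of argument} \label{sec_outline}

\noindent
We regard simplices as non-empty sets of vertices.  The \emph{nerve} $NU$
of a finite partially ordered set $U$ is the simplicial complex of its
non-empty chains.  A \emph{right ideal} in $U$ is a subset that is closed
under passage to greater elements.  A chain lies in a right ideal if its
least element does, so the nerve of a union of right ideals is the union
of their nerves.

\begin{notation} \label{not_AW}
Let $P$ be the set of simplices of $L = \Sd^r K$, ordered by inclusion,
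and let $P_+ = P \cup \{\emptyset\}$.  We let $Q$ denote either $P$ or
$P_+$.  The \emph{carrier} $c(\sigma)$ of $\sigma \in P$ is the smallest
simplex of $K$ that contains it geometrically, and $c(\emptyset) =
\emptyset$.  Note that $c(\sigma)$ is the union of the carriers $c(w)$ of
the vertices $w \in \sigma$.  For $z = (z_i)_i \in Q^I$ we put $c(z) =
(c(z_i))_i$.

For $e \in \sH$, and for any set $W$ of vertices of $L$, let
\begin{align*}
E_e &= \{ z \in Q^I \mid \text{$z_i = z_j$ for all $i, j \in e$} \} \,, \\
Z_W &= \{ z \in Q^I \mid
	\text{$W \cap \textstyle\bigcap_{i \in e} z_i \ne \emptyset$
	for some $e \in \sH$} \} \,, \\
A_W &= NZ_W \cup \bigcup_{e \in \sH} NE_e \,.
\end{align*}
The set $Z_W$ is a right ideal in $Q^I$.
\end{notation}

The case $Q = P_+$ is only needed for an induction.  When $Q = P$ we have
$T = N(P^I)$, with the vertex $z$ placed at the tuple of barycenters of the
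$z_i$.  The interior of a chain $z^0 < \dots < z^k$ lies in the open cell
of $K^I$ indexed by $c(z^k)$.  A point in this interior, with barycentric
coordinates $t_0, \dots, t_k$, determines for each $i$ a monotone step
function that takes the value $z^s_i$ on an interval of length $t_s$.  This
function and the $i$-th coordinate of the point determine one another.
Hence the $i$-th and $j$-th coordinates agree if and only if $z^s_i =
z^s_j$ for all $s$.  It follows that $\Delta = A_\emptyset$.  On the other
hand, $\Theta = NZ_W = A_W$ when $W$ is the set of all vertices of $L$.

The next lemma is a standard observation in the theory of regular
neighborhoods \cite{RS}, here in a form that allows $|K|$ to be singular.

\begin{lemma} \label{lem_complement}
Let $A \subseteq T$ be a subcomplex, and let $A'$ be obtained from $A$ by
an elementary collapse that removes the simplices $\alpha \subset \beta$.
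If the interiors of $\alpha$ and $\beta$ lie in the same open cell $\omega$
of $K^I$, then $|T| \setminus |A| \to |T| \setminus |A'|$ is a homotopy
equivalence.
\end{lemma}

\begin{proof}
Let $X$ be the partially ordered set of simplices of $T$ that are not in
$A$.  The two complements deformation retract, compatibly, to the nerves of
$X$ and $X \cup \{\alpha, \beta\}$.  In the latter set the only element
below $\beta$ is $\alpha$, so deleting $\beta$ does not change the homotopy
type.  Write $\beta = \alpha \cup \{z\}$.  The element $\alpha$ is minimal
in $X \cup \{\alpha\}$, and the elements above it correspond to the
simplices of the link $\lk_T(\alpha)$ other than $\{z\}$.  Hence $N(X \cup
\{\alpha\})$ is obtained from $NX$ by attaching a cone on a subcomplex that
is homotopy equivalent to $|\lk_T(\alpha)| \setminus \{z\}$.  We show that
this space is contractible.

Embed $K$ linearly in a Euclidean space.  Choose an interior point $x$ of
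$\alpha$, and let $C$ be the cone of vectors $y$ such that $x + \epsilon y
\in |K|^I$ for all small $\epsilon > 0$.  Every closed cell of $K^I$ that
contains $x$ contains $\omega$, so $C$ is invariant under translation by
the vectors parallel to $\omega$.  Let $\bar C$ be the quotient of $C$ by
the vectors parallel to $\alpha$, and let $u \in \bar C$ be the class of
$z - x$.  Then
$$
\bar C \setminus \bR_{\ge0} u \cong
	(|\lk_T(\alpha)| \setminus \{z\}) \times \bR_{>0} \,.
$$
By hypothesis $z - x$ is parallel to $\omega$.  The formula $(y, t) \mapsto
(1-t)y - tu$ therefore defines a homotopy in $\bar C$, which contracts
$\bar C \setminus \bR_{\ge0} u$ within itself to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general} assuming
Proposition~\ref{prop_main}]
Consider the inclusions
$$
D(L; \sH) \subseteq |T| \setminus |\Theta|
	\subseteq |T| \setminus |\Delta| = F(K; \sH) \,.
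$$
The space $D(L; \sH)$ is the realization of the full subcomplex of $T$ on
the vertices outside $\Theta$, so it is a deformation retract of the middle
term.  The second inclusion is a homotopy equivalence by
Lemma~\ref{lem_complement}, applied once for each elementary collapse.
\end{proof}

\begin{proof}[Outline of proof of Proposition~\ref{prop_main}]
We shrink $W$ from the set of all vertices of $L$ to the empty set, and
collapse $A_W$ as we go.  A vertex that is dominated by a suitable neighbor
can be removed from $W$ without any condition on $n$, by
Lemma~\ref{lem_dominated}.  Once a vertex $v$ of $K$ has been removed, the
rest of its open star can be removed in this way, by
Lemma~\ref{lem_dismantle}(b).

It remains to remove $v$ itself.  The vertices of $L$ are arranged in
layers around $v$, numbered from $0$ to $2^r$.  We filter by recording the
lowest layer met by each $z_i$.  In each stratum to be removed, at least
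two of the $z_i$ contain $v$, so some layer $k \le n-1$ is not recorded.
Cutting there writes the stratum as a product of an inner and an outer
factor (Lemma~\ref{lem_cut}), and by Lemma~\ref{lem_product} it is enough
to collapse the inner one.  If $k\ge2$ we push it towards $v$
(Lemma~\ref{lem_inner}).  If $k=1$ it is a cone on the corresponding
problem for the link of $v$, which is solved by induction.  These steps
are assembled in Proposition~\ref{prop_technical}.
\end{proof}

\section{Paths and level collapses} \label{sec_paths}

\noindent
In this section each partially ordered set $U$ is finite, and comes with an
order-preserving \emph{carrier function} $c$ to some other partially
ordered set.  Subsets and products are given the induced carrier functions.
The carrier of a chain is defined to be the carrier of its greatest
element.

\begin{definition}
An elementary collapse of a subcomplex $B \subseteq NU$ removes two
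simplices $\alpha \subset \beta$, where $\beta$ is the only simplex of $B$
that properly contains $\alpha$.  It is \emph{level} if $c(\alpha) =
c(\beta)$.  We write $B \searrow A$ if $A$ is obtained from $B$ by a
sequence of level elementary collapses.
\end{definition}

With this notation, Proposition~\ref{prop_main} asserts that $\Theta
\searrow \Delta$.  We will often use \emph{excision}: if $B \searrow A$ and
$B \cap C \subseteq A$, then $B \cup C \searrow A \cup C$, by the same
elementary collapses.

\begin{lemma} \label{lem_pivot}
Let $A \subseteq B$ be subcomplexes of $NU$.  Suppose that a \emph{pivot}
$\pi(x) \in U$ is assigned to each simplex $x \in B \setminus A$, so that:
\begin{enumerate}
\item
Both $x \cup \{\pi(x)\}$ and $x \setminus \{\pi(x)\}$ lie in $B \setminus
A$, both have pivot $\pi(x)$, and they have the same carrier.
\item
For some total ordering $\preceq$ of the pivots, $x \subseteq x'$ implies
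$\pi(x) \preceq \pi(x')$.
\end{enumerate}
Then $B \searrow A$.
\end{lemma}

\begin{proof}
By~(1), the set $B \setminus A$ is partitioned into pairs $\alpha \subset
\alpha \cup \{\pi(\alpha)\}$.  Remove these in order of decreasing pivot,
and for a fixed pivot in order of decreasing dimension.  Any other simplex
of $B$ containing $\alpha$ lies outside $A$, and either has a greater pivot
or belongs to a pair of greater dimension with the same pivot.  It has thus
been removed before $\alpha$ is reached.
\end{proof}

Let $U_1$ and $U_2$ be partially ordered sets.  Following \cite{FR}*{\S4},
a chain in $U_1 \times U_2$ is an \emph{$(\alpha, \gamma)$-path} if its two
projections are exactly the chains $\alpha$ and $\gamma$.  For subcomplexes
$B_1 \subseteq NU_1$ and $B_2 \subseteq NU_2$, we write $B_1 \times B_2
\subseteq N(U_1 \times U_2)$ for the complex of all $(\alpha,
\gamma)$-paths with $\alpha \in B_1$ and $\gamma \in B_2$.

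\begin{lemma} \label{lem_product}
If $B_1 \searrow A_1$, and $A_2$ is any subcomplex of $B_2$, then
$$
B_1 \times B_2 \searrow (A_1 \times B_2) \cup (B_1 \times A_2) \,.
$$
\end{lemma}

\begin{proof}
By excision we may assume that $A_1$ is obtained by one level elementary
collapse, removing $\alpha$ and $\beta = \alpha \cup \{z\}$.  The simplices
to be removed from the product are the $(\alpha, \gamma)$-paths and the
$(\beta, \gamma)$-paths, for $\gamma \in B_2 \setminus A_2$.

Suppose first that $z$ has an immediate predecessor $p$ in $\beta$.  Each
such path $x$ passes through $\{p\} \times U_2$.  Let $(p, y)$ be the last
point where it does so, and put $\pi(x) = (z, y)$.  The points of $x$ with
first coordinate $\le p$ are $\le (p, y)$.  The remaining points are
greater than $(p, y)$ and have first coordinate $\ge z$, so they are $\ge
(z, y)$.  Hence $x \cup \{\pi(x)\}$ is a chain.  Adding or deleting
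$\pi(x)$ changes neither $y$ nor $\gamma$, and the first projection remains
equal to $\alpha$ or $\beta$.  The carrier is $(c(\alpha), c(\gamma)) =
(c(\beta), c(\gamma))$ in both cases.  Enlarging $x$ can only increase $y$,
so Lemma~\ref{lem_pivot} applies, with the pivots ordered by a linear
extension of $U_2$.

If $z$ is the least element of $\beta$, let $p$ be its immediate successor,
let $(p, y)$ be the first point of $x$ in $\{p\} \times U_2$, and argue in
the same way with the orderings reversed.
\end{proof}

\begin{lemma} \label{lem_cone}
Let $U$ have a least element $a$, and let $A \subseteq B$ be subcomplexes
of $NU$ with $B \searrow A$.  Suppose that $A$ is a cone with apex $a$, and
that no simplex of $B \setminus A$ contains $a$.  Then $NU \searrow B$.
\end{lemma}

\begin{proof}
Let $\bar B$ consist of $B$ and all the simplices $x \cup \{a\}$ with $x
\in B$.  Then $NU \searrow \bar B$ by Lemma~\ref{lem_pivot}, with constant
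pivot $a$.  The simplices of $\bar B \setminus B$ are precisely the $x \cup
\{a\}$ with $x \in B \setminus A$.  Adjoining $a$ to both members of each
pair in the collapse $B \searrow A$, we obtain a collapse $\bar B \searrow
B$.  It is level, since greatest elements are unchanged.
\end{proof}

\begin{definition}
A vertex $w$ of a simplicial complex $M$ is \emph{dominated} by a vertex
$w' \ne w$ if $\sigma \cup \{w'\} \in M$ for each $\sigma \in M$ that
contains $w$.  A \emph{fold} of $U$ is an idempotent order-preserving
function $f \: U \to U$ such that $c(f(z)) \le c(z)$ for all $z$, and
either $f(z) \ge z$ for all $z$, or $f(z) \le z$ for all $z$.
\end{definition}

The following facts about closure operators are well known, apart from the
bookkeeping of carriers.  See \cite{Ko} and \cite{BM}.

\begin{lemma} \label{lem_fold}
(a)
If $f$ is a fold of $U$, then the elements of $U \setminus f(U)$ can be
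deleted one at a time, so that each $z$ is dominated by $f(z)$ in the nerve
of the set from which it is deleted.

(b)
Let $Y_1, \dots, Y_s$ be subsets of $U$.  Let $U = U^0 \supseteq U^1
\supseteq \dots \supseteq U^t$, where each $U^{q+1}$ is the image of a fold
of $U^q$ that maps $U^q \cap Y_j$ into $Y_j$ for all $j$.  If $U^t
\subseteq Y_1$, then $NU \searrow NY_1 \cup \dots \cup NY_s$.
\end{lemma}

\begin{proof}
(a)
If $f(z) \ge z$ for all $z$, delete greater elements before smaller ones.
When $z$ is reached, each remaining $y > z$ satisfies $y = f(y) \ge f(z)$.
Thus every element comparable to $z$ is comparable to $f(z)$.  The other
case is dual.

(b)
Let $A = \bigcup_j NY_j$, and consider one deletion as in~(a), of $z$ from
a set $U'$.  We claim that $A \cup NU' \searrow A \cup N(U' \setminus
\{z\})$.  The simplices to be removed are the chains in $U'$ that contain
$z$ and lie in no $Y_j$.  Since $z \in Y_j$ implies $f(z) \in Y_j$, this
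collection is closed under adding and deleting $f(z)$.  These operations
preserve carriers, because $z$ is present and $c(f(z)) \le c(z)$.  The
claim follows from Lemma~\ref{lem_pivot}, with constant pivot $f(z)$.
After all the deletions we are left with $A \cup NU^t = A$.
\end{proof}

\section{Layers around a vertex} \label{sec_layers}

\noindent
Fix a vertex $v$ of $K$, and write $\ell = 2^r$.  The vertices of $\Sd^r K$
are the simplices of $\Sd^{r-1} K$, and we identify $v$ with $\{v\}$.

\begin{definition}
The \emph{height} $h$ of a vertex of $L = \Sd^r K$ is defined recursively.
For $r=0$, put $h(v) = 0$, and $h(w) = 1$ for $w \ne v$.  For $r\ge1$ and a
simplex $\sigma$ of $\Sd^{r-1} K$, put
$$
h(\sigma) = \min_{w \in \sigma} h(w) + \max_{w \in \sigma} h(w) \,.
$$
Let $L_{\le j}$ and $L_{\ge j}$ be the full subcomplexes of $L$ on the
vertices of height $\le j$ and $\ge j$, respectively.
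\end{definition}

Equivalently, $h$ is the $r$-th subdivision of the simplicial map from $K$
to an edge that separates $v$ from the other vertices.  By induction on
$r$, we see that $0 \le h \le \ell$, that the heights of adjacent vertices
differ by at most one, that $h(w) = 0$ only for $w = v$, and that
\begin{equation} \label{eq_height}
h(w) < \ell \quad\Longleftrightarrow\quad v \in c(w) \,.
\end{equation}
For $r\ge1$, the vertices of $L_{\le 1}$ are the simplices of $\Sd^{r-1} K$
that contain $v$.  Hence $L_{\le 1}$ is a cone with apex $v$.

\begin{definition}
Let $M' \subseteq M$ be full subcomplexes of $L$.  We say that $M$
\emph{dismantles} to $M'$ if $M'$ is reached by deleting vertices one at a
time, where each deleted vertex $w$ is dominated, in the current complex,
by a vertex $w'$ with $c(w') \subseteq c(w)$.  It dismantles
\emph{downwards} if we can also arrange that $h(w') \le h(w)$ at each step.
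\end{definition}

Without the conditions on carriers and heights, the next lemma is due to
Barmak and Minian \cite{BM}.

\begin{lemma} \label{lem_sd}
If $M$ dismantles (downwards) to $M'$ in $L$, then $\Sd M$ dismantles
(downwards) to $\Sd M'$ in $\Sd L$.
\end{lemma}

\begin{proof}
We may assume that one vertex $w$ is deleted, dominated by $w'$.  Let $f$
be the function on the simplices of $M$ that adds $w'$ to each simplex
containing $w$.  It is a fold, since $c(w') \subseteq c(w)$.  The function
$g(\sigma) = \sigma \setminus \{w\}$ is a fold of the image of $f$, and its
image is the set of simplices of $M'$.  Now apply Lemma~\ref{lem_fold}(a).
If $h(w') \le h(w)$, then neither $f$ nor $g$ increases the minimal or the
maximal height of the vertices in a simplex.
\end{proof}

\begin{lemma} \label{lem_dismantle}
(a)
For $1 \le j < \ell$, the complex $L_{\le j}$ dismantles downwards to
$L_{\le 1}$.

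(b)
For $1 \le j \le \ell$, the complex $L_{\ge j}$ dismantles to
$L_{\ge \ell}$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.  Write $L = \Sd M$
with $M = \Sd^{r-1} K$.

(a)
We may assume that $j = 2q$ or $j = 2q+1$, with $1 \le q < \ell/2$.  The
vertices of $L_{\le 2q+1}$ are the simplices of $M$ that meet $M_{\le q}$,
and $L_{\le 2q} = \Sd M_{\le q}$.  The fold that intersects a simplex with
$M_{\le q}$ does not increase heights.  By Lemma~\ref{lem_fold}(a) it
dismantles $L_{\le 2q+1}$ downwards to $L_{\le 2q}$.  The latter dismantles
downwards to $\Sd M_{\le 1}$, by induction and Lemma~\ref{lem_sd}.  Since
$1 < \ell/2$, the complex $M_{\le 1}$ is a cone with apex $v$, and $v$ lies
in the carrier of each of its simplices, by~\eqref{eq_height}.  Hence
$\sigma \mapsto \sigma \cup \{v\}$ is a fold of its set of simplices.  This
fold does not increase heights, and its image spans $L_{\le 1}$.

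(b)
Write $j = 2q-1$ or $j = 2q$, with $1 \le q \le \ell/2$.  The vertices of
$L_{\ge 2q-1}$ are the simplices of $M$ that meet $M_{\ge q}$.
Intersection with $M_{\ge q}$ dismantles this complex to $L_{\ge 2q} = \Sd
M_{\ge q}$, which dismantles to $\Sd M_{\ge \ell/2} = L_{\ge \ell}$ by
induction and Lemma~\ref{lem_sd}.
\end{proof}

\begin{lemma} \label{lem_link}
There is an isomorphism $\rho \mapsto \rho^\circ$ from $\lk_L(v)$ to $\Sd^r
\lk_K(v)$, such that $c(\rho \cup \{v\}) = c(\rho^\circ) \cup \{v\}$.
\end{lemma}

\begin{proof}
For $r=0$ take the identity.  The link of $v$ in $\Sd M$ is the nerve of
the set of simplices $\sigma \supsetneq \{v\}$ of $M$, and $\sigma \mapsto
\sigma \setminus \{v\}$ identifies it with $\Sd \lk_M(v)$.  The carrier of
a chain is that of its greatest element, so both assertions follow by
induction.
\end{proof}

\section{Collapsing onto the diagonal} \label{sec_collapsing}

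\noindent
We return to Notation~\ref{not_AW}.  Everything in this section holds both
for $Q = P$ and for $Q = P_+$.  We first remove a dominated vertex from
$W$.

\begin{lemma} \label{lem_dominated}
Let $W$ be the vertex set of a full subcomplex $M$ of $L$, and let $u$ be
dominated in $M$ by $u'$, with $c(u') \subseteq c(u)$.  Then $A_W \searrow
A_{W \setminus \{u\}}$.
\end{lemma}

\begin{proof}
For each subset $S \subseteq I$ that contains a member of $\sH$, let $U_S$
be the right ideal of all $z$ with $u \in z_i$ for $i \in S$.  Then $Z_W$
is the union of $Z_{W \setminus \{u\}}$ and the $U_S$.  We build $A_W$ from
$A_{W \setminus \{u\}}$ by attaching the nerves $NU_S$, in order of
decreasing cardinality of $S$.  Consider the right ideal
$$
R = \{ z \in U_S \mid \text{$z \in Z_{W \setminus \{u\}}$, or $u \in z_j$
	for some $j \notin S$} \} \,.
$$
Its nerve is the intersection of $NU_S$ with the union of $NZ_{W \setminus
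\{u\}}$ and the earlier $NU_{S'}$.  If $e \in \sH$ meets both $S$ and $I
\setminus S$, then $U_S \cap E_e \subseteq R$.  Hence $NU_S$ is attached
along the union of $NR$ and the $N(U_S \cap E_e)$, where $e \subseteq S$ or
$e \cap S = \emptyset$.  By excision it suffices to collapse $NU_S$ to this
union.

First replace $z_i$ by $z_i \cap W$ for all $i \in S$.  These are now
simplices of $M$ containing $u$, so we can next replace $z_i$ by $z_i \cup
\{u'\}$ for all $i \in S$.  Both operations are folds.  They preserve $R$,
because no vertex of $W$ is ever discarded, and they preserve the listed
sets $U_S \cap E_e$, because they treat all $i \in e$ alike.  In the final
image, $u' \in z_i$ for all $i \in S$, so that image lies in $R$.  Thus
Lemma~\ref{lem_fold}(b) applies.
\end{proof}

Next we prepare to remove a vertex of $K$.

\begin{notation} \label{not_Um}
For a set $V$ of vertices of $K$, let $W(V)$ be the set of vertices $w$ of
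$L$ with $c(w) \subseteq V$.  Fix $v \in V$, measure heights from $v$, and
write $W = W(V)$.  Let $\mu(\sigma)$ be the least height of a vertex in
$\sigma \in P$, and let $\mu(\emptyset) = \ell+1$.  For $z \in Q^I$ put
$\mu(z) = (\mu(z_i))_i$.  For each $m \in \{0, \dots, \ell+1\}^I$, define
right ideals
\begin{align*}
U_m &= \{ z \in Q^I \mid \text{$\mu(z_i) \le m_i$ for all $i$} \} \,, \\
R_m &= \{ z \in U_m \mid \text{$\mu(z) \ne m$ or
	$z \in Z_{W \setminus \{v\}}$} \} \,.
\end{align*}
Let $\partial_m \subseteq NU_m$ be the union of $NR_m$ and the $N(U_m \cap
E_e)$, where $e$ ranges over those members of $\sH$ on which $m$ is
constant.  We call $m$ \emph{relevant} if it vanishes on some member of
$\sH$.
\end{notation}

\begin{lemma} \label{lem_filtration}
If $NU_m \searrow \partial_m$ for each relevant $m$, then $A_W \searrow
A_{W \setminus \{v\}}$.
\end{lemma}

\begin{proof}
Since $v \in z_i$ if and only if $\mu(z_i) = 0$, the set $Z_W$ is the union
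of $Z_{W \setminus \{v\}}$ and the $U_m$ for relevant $m$.  Attach the
$NU_m$ to $A_{W \setminus \{v\}}$ in order of increasing $\sum_i m_i$.  An
element $z \in U_m$ lies in an earlier $U_{m'}$ if and only if $\mu(z) \ne
m$, in which case we can take $m' = \mu(z)$.  If $m$ is not constant on
$e$, then every $z \in U_m \cap E_e$ has $\mu(z) \ne m$.  Hence $NU_m$ is
attached along $\partial_m$, and the result follows by excision.
\end{proof}

\begin{lemma} \label{lem_cut}
Suppose that $k \le \ell$ is not an entry of $m$.  Let $m'$ and $m''$ be
the restrictions of $m$ to
$$
I' = \{ i \mid m_i < k \} \qquad\text{and}\qquad
I'' = \{ i \mid m_i > k \} \,,
$$
and equip each of these sets with the members of $\sH$ that it contains.
Then $U_m = U_{m'} \times U_{m''}$, and
$$
\partial_m = (\partial_{m'} \times NU_{m''})
	\cup (NU_{m'} \times \partial_{m''}) \,.
$$
In particular, $NU_{m'} \searrow \partial_{m'}$ implies $NU_m \searrow
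\partial_m$.
\end{lemma}

\begin{proof}
The first identity is clear.  Suppose that $\mu(z) = m$.  For $i \in I'$
all vertices of $z_i$ have height $\le k$, while for $j \in I''$ all
vertices of $z_j$ have height $> k$.  Thus $z_i \cap z_j = \emptyset$, and
the members of $\sH$ that meet both $I'$ and $I''$ play no part in deciding
whether $z \in Z_{W \setminus \{v\}}$.  It follows that $R_m$ is the union
of the right ideals $R_{m'} \times U_{m''}$ and $U_{m'} \times R_{m''}$.
Moreover, each $e$ on which $m$ is constant lies in $I'$ or in $I''$.  This
proves the second identity, and the last assertion follows from
Lemma~\ref{lem_product}.
\end{proof}

\begin{lemma} \label{lem_inner}
Suppose that $I$ has at most $\ell+1$ elements, and that $m$ is relevant,
with set of entries $\{0, \dots, k-1\}$ for some $k\ge2$.  Then $NU_m
\searrow \partial_m$.
\end{lemma}

\begin{proof}
For a full subcomplex $M$ of $L$, let $U(M)$ consist of the $z \in U_m$
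with $z_i \in M$ for all $i$.  We construct a sequence of folds that carries
$U_m$ into $R_m$, and that preserves $R_m$ and each $U_m \cap E_e$ with $m$
constant on $e$.  The result then follows from Lemma~\ref{lem_fold}(b).

At least two entries of $m$ are zero, so $k \le \ell$.  Each $z \in U_m$
has $z_i \in L_{\le m_i+1}$ for all $i$.  If $k < \ell$, we put $j = k$ and
have $U_m = U(L_{\le j})$.  If $k = \ell$, we put $j = \ell-1$.  In this
case the entries of $m$ are exactly $0, 0, 1, \dots, \ell-1$, so there is a
unique $i$ with $m_i = j$, and all other coordinates of $z$ lie in $L_{\le
j}$.  Intersecting $z_i$ with $L_{\le j}$ is a fold of $U_m$, with image
$U(L_{\le j})$.  It changes neither $\mu(z)$ nor the intersection of $z_i$
with any other coordinate, so it preserves $R_m$.  It also preserves the
$U_m \cap E_e$ in question, since $i$ lies in no $e$ on which $m$ is
constant.

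In both cases we have reached $U(L_{\le j})$, with $1 \le j < \ell$.  All
further folds apply one and the same function to each coordinate, and so
preserve the $U_m \cap E_e$.  By Lemma~\ref{lem_dismantle}(a), the complex
$L_{\le j}$ dismantles downwards to $L_{\le 1}$.  Consider one step, in
which $w$ is deleted from $M$ and is dominated by $w'$.  Let $f$ add $w'$
to each coordinate that contains $w$.  This is a fold of $U(M)$, and it
preserves the right ideal $R_m$.  On the image of $f$, let $g$ delete $w$
from each coordinate.  Since $h(w') \le h(w)$, the function $g$ does not
change $\mu(z)$, and it is a fold whose image is $U(M \setminus w)$, where
$M \setminus w$ is the complex obtained by the deletion.

To see that $g$ preserves $R_m$, suppose that the $z_i$ with $i \in e$ have
a common vertex in $W \setminus \{v\}$.  It survives unless it is $w$.  If
it is $w$, then $w'$ is also a common vertex.  We have $w' \in W$ because
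$c(w') \subseteq c(w) \subseteq V$, and $w' \ne v$ because $h(w') \ge h(w)
- 1 \ge 1$.  Hence $g(z) \in Z_{W \setminus \{v\}}$.

We eventually arrive at $U(L_{\le 1})$.  Since $\ell\ge2$, the complex
$L_{\le 1}$ is a cone with apex $v$, and $v$ lies in the carrier of each of
its simplices, by~\eqref{eq_height}.  Adding $v$ to every coordinate is
therefore a fold.  Its image has $\mu = 0 \ne m$, and so lies in $R_m$.
\end{proof}

Proposition~\ref{prop_main} is the special case of our last result where $Q
= P$ and $V$ contains all the vertices of $K$.

\begin{proposition} \label{prop_technical}
Let $K$ be a finite simplicial complex, let $V$ be a set of vertices of
$K$, and let $I$ have at most $2^r+1$ elements.  Then $A_{W(V)} \searrow
A_\emptyset$, for each family $\sH$ and for both choices of $Q$.
\end{proposition}

\begin{proof}
We fix $r$ and use induction on the cardinality of $V$, simultaneously for
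all $K$, $I$, $\sH$ and $Q$.  There is nothing to prove when $V$ is empty.
Otherwise choose $v \in V$, and adopt Notation~\ref{not_Um}.

\medskip

We first show that $A_W \searrow A_{W \setminus \{v\}}$.  By
Lemma~\ref{lem_filtration} it suffices to prove that $NU_m \searrow
\partial_m$ for each relevant $m$.  Let $k$ be the least positive integer
that is not an entry of $m$.  Two or more entries are zero, so $I$ has at
least $k+1$ elements, and $k \le \ell$.  By Lemma~\ref{lem_cut} we may
replace $m$ by its restriction $m'$, which is still relevant.  Thus we
assume that the set of entries of $m$ is $\{0, \dots, k-1\}$.  The case
$k\ge2$ is Lemma~\ref{lem_inner}.

If $k=1$, then $m = 0$, and $U_m$ consists of the tuples of simplices that
contain $v$.  Let $K^\circ = \lk_K(v)$, let $V^\circ$ be the set of its
vertices that lie in $V$, and let $P^\circ$ be the set of simplices of
$\Sd^r K^\circ$.  Deleting $v$ from each coordinate and applying
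Lemma~\ref{lem_link}, we obtain an isomorphism
$$
U_m \cong (P^\circ_+)^I \,,
$$
under which two elements have the same carrier on one side if and only if
they do on the other.  A vertex $w$ of $\lk_L(v)$ lies in $W$ if and only
if $c(w^\circ) \subseteq V^\circ$.  Hence the isomorphism identifies
$\partial_m$ with the complex $A^\circ_{W(V^\circ)}$ of
Notation~\ref{not_AW}, formed for $K^\circ$ and $Q = P^\circ_+$.  Since $v
\notin V^\circ$, the inductive hypothesis gives
$$
A^\circ_{W(V^\circ)} \searrow A^\circ_\emptyset \,.
$$
The least element $a = (\emptyset, \dots, \emptyset)$ of $(P^\circ_+)^I$
lies in every $E_e$, and $\sH$ is not empty, so $A^\circ_\emptyset$ is a
cone with apex $a$.  The remaining simplices of $A^\circ_{W(V^\circ)}$ are
chains in $Z_{W(V^\circ)}$, and do not contain $a$.  Lemma~\ref{lem_cone}
now shows that $NU_m \searrow \partial_m$.

\medskip

We next remove the rest of the open star of $v$.  Let $K'$ be the full
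subcomplex of $K$ on $V$.  Then $L' = \Sd^r K'$ is the full subcomplex of
$L$ on $W$.  The vertex set of $L'_{\ge 1}$ is $W \setminus \{v\}$, and
that of $L'_{\ge \ell}$ is $W(V \setminus \{v\})$, by~\eqref{eq_height}.
The first of these complexes dismantles to the second, by
Lemma~\ref{lem_dismantle}(b) for $K'$.  Applying Lemma~\ref{lem_dominated}
at each step, and then the inductive hypothesis, we conclude that
$$
A_{W(V)} \searrow A_{W \setminus \{v\}} \searrow A_{W(V \setminus \{v\})}
	\searrow A_\emptyset \,. \qedhere
$$
\end{proof}

\end{document}
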